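\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\def\gsp{\mathfrak g}\def\hsp{\mathfrak h}\def\msp{\mathfrak m}
\def\zsp{\mathfrak z}\def\asp{\mathfrak a}\def\tsp{\mathfrak t}
\def\pe{\perp}\def\pa{\parallel}\def\e{\mathrm e}\def\i{\mathrm i}
\def\<{\langle}\def\>{\rangle}
\def\Hop{\mathcal H}\def\Jop{\mathcal J}\def\Kop{\mathcal K}\def\Rop{\mathcal R}
\def\QQ{\mathbf Q}\def\JJ{\mathbf J}\def\vv{\mathbf v}\def\zz{\mathbf z}
\def\beq{\begin{equation}}\def\eeq{\end{equation}}
\def\bpm{\begin{pmatrix}}\def\epm{\end{pmatrix}}

\begin{document}

\title[Complete hierarchies and bi-normal curve flows]{Complete integrable hierarchies and bi-normal curve flows in Riemannian symmetric spaces}
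\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The NLS-type systems obtained by Ahmed, Anco and Asadi from curve flows in $SU(n+1)/U(n)$ and $SO(2n)/U(n)$ are extended to irreducible compact symmetric spaces with an arbitrary parallel frame, and two classification theorems are proved. First, all local symmetries and conservation laws of the associated mKdV system that do not depend explicitly on $x,t$ are determined, in every differential order. Second, a curve flow of bi-normal type is shown to be local exactly when it is an NLS flow in the hierarchy of this mKdV system, so that locality alone forces integrability. Such flows are counted by arrows in the Satake diagram. They occur only in Lie groups and in types A\,III, D\,I, D\,III, E\,II, E\,III. In particular, $SO(2n)/U(n)$ has no local NLS flow in any frame when $n$ is even, whereas an explicit local system is obtained when $n$ is odd.
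\end{abstract}

\maketitle

\section{Introduction and summary}

The nonlinear Schr\"odinger (NLS) equation governs the bi-normal motion of a vortex filament in Euclidean space \cite{Has}, once the curvature vector of the filament is written in a parallel frame \cite{Bis}. Two features of this correspondence are special. The equation is local, even though a parallel frame is found by integrating along the curve. It also commutes with the complex modified Korteweg--de Vries (mKdV) equation, so both equations belong to one hierarchy of curve flows.

Anco \cite{Anc2008} extended parallel frames to all Riemannian symmetric spaces $M=G/H$. A frame is labelled by an element $\e$ representing the unit tangent of the curve, and each frame yields a bi-Hamiltonian mKdV system. Flows of NLS type have been harder to find. They were obtained for certain Lie groups in \cite{Anc2007}. Ahmed, Anco and Asadi \cite{AAA} then used the center of the equivalence group of the frame to construct\\
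$\bullet$ a local NLS system in $SU(n+1)/U(n)$;\\
$\bullet$ a nonlocal NLS system in $SO(2n)/U(n)$, for one choice of frame.\\
They proposed general symmetric spaces as the next step. Their examples also raise two questions: what decides locality, and whether the hierarchies found in this way contain all local flows.

Here we answer these questions for all irreducible compact symmetric spaces and all frames. The answers depend on the center $\zsp$ of the centralizer of $\e$ in the Lie algebra of $G$.

In Sec.~\ref{sec:frames} we recall the frame structure equations. In Sec.~\ref{sec:systems} we derive an explicit NLS system and Lax pair for each central generator of the equivalence group (Theorem~\ref{thm:nls}), and we set up the hierarchy of local flows belonging to $\zsp$. The main results follow.\\
$\bullet$ In Sec.~\ref{sec:complete} we prove that this hierarchy and the rigid rotations of the frame give \emph{all} local symmetries of the mKdV system, and we find \emph{all} of its local conservation laws (Theorem~\ref{thm:complete}).\\
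$\bullet$ In Sec.~\ref{sec:curves} we prove that every local bi-normal flow lies in the hierarchy, without assuming integrability or group invariance (Theorem~\ref{thm:rigid}). We then list the spaces and frames that admit such a flow (Theorem~\ref{thm:list}).\\
In Sec.~\ref{sec:examples} we apply these results to the two spaces of \cite{AAA}, and Sec.~\ref{sec:remarks} has some concluding remarks. The Lie-algebraic lemmas are proved in an appendix.

The construction of local flows from the center of a centralizer is not new. It is the method of Drinfeld and Sokolov \cite{DS}, as generalized in \cite{GHM}, and odd-order flows in symmetric spaces form the $U/K$-hierarchy of \cite{TU,TT}. What is new here, to our knowledge, is the converse statements. Their proofs draw on the symbolic method \cite{SW}, on expansions in exponentials \cite{Ros}, on squared eigenfunctions \cite{AKNS}, and on the idea of Zakharov and Schulman \cite{ZS} that resonant amplitudes constrain invariants. The Fordy--Kulish systems \cite{FK} and their curve flows \cite{AA} use a different splitting, in which the constant element lies in the isotropy algebra of a Hermitian symmetric space. In our setting those systems appear when $M$ is a Lie group.

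\section{$H$-parallel frames and curve flow equations}\label{sec:frames}

Let $M=G/H$ be an irreducible symmetric space of compact type, with $G$ connected. Let $\gsp=\hsp\oplus\msp$ be the $\pm1$ eigenspace decomposition for its involution $\sigma$, and let $\<\,,\>$ be the negative of the Cartan--Killing form. Thus $\gsp$ is simple, or else $M$ is a simple Lie group and $\sigma$ exchanges two simple ideals.

Fix a unit element $\e\in\msp$ and put
\[
E=\ad(\e),\qquad \gsp_\pa=\ker E=\hsp_\pa\oplus\msp_\pa,\qquad \gsp_\pe=E\gsp=\hsp_\pe\oplus\msp_\pe .
\]
Subscripts $\pa,\pe,\hsp,\msp$ denote orthogonal projections. The skew map $E$ is invertible on $\gsp_\pe$, exchanges $\hsp_\pe$ and $\msp_\pe$, and commutes with $\ad(\gsp_\pa)$. Let $\zsp=\zsp_\hsp\oplus\zsp_\msp$ be the center of $\gsp_\pa$, and write
\[
\zsp_k=\zsp_\hsp\quad(k\text{ even}),\qquad \zsp_k=\zsp_\msp\quad(k\text{ odd}).
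\]

We consider non-stretching curve flows $\gamma(x,t)$ whose tangent $\gamma_x$ stays in the $G$-orbit of $\e$. In an $H$-parallel frame \cite{Anc2008}, the vectors $\gamma_x,\gamma_t$ have components $\e$ and $h\in\msp$. The connection has components $u\in\hsp_\pe$ along the curve and $\varpi\in\hsp$ along the flow. The equivalence group $H_\pa$ of the frame is the stabilizer of $\e$ in $H$. With $D=D_x$, the structure equations are
\beq\label{struct}
Dh+[u,h]+E\varpi=0,\qquad u_t=D\varpi+[u,\varpi]+Eh .
\eeq
Their projections determine the remaining variables from $h_\pe$:
\beq\label{proj}
Dh_\pa=-[u,h_\pe]_\pa,\qquad \varpi_\pe=-E^{-1}(Dh_\pe+[u,h]_\pe),\qquad D\varpi_\pa=-[u,\varpi_\pe]_\pa .
\eeq
Hence $u_t=\Rop(Eh)+Eh$, where
\[
\Rop=\Hop\Jop,\qquad \Hop=\Kop|_{\hsp_\pe},\qquad \Jop=-E^{-1}\Kop E^{-1},\qquad
\Kop=D+[u,\cdot\,]_\pe-[u,D^{-1}[u,\cdot\,]_\pa].
\]
By \cite{Anc2008}, $\Hop$ is a Hamiltonian operator and $\Jop$ is a compatible symplectic operator. The mKdV system of the frame is $u_t=\Rop(u_x)$.

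A \emph{local function} is a smooth function of $u$ and finitely many of its $x$-derivatives, defined for all values of these variables and with no explicit dependence on $x,t$. We give $D^lu$ the \emph{weight} $l+1$. Throughout, $q=E^{-1}u$.

\section{Integrable systems in $G/H$}\label{sec:systems}

\subsection{NLS flow}

Let $j$ lie in the center of $\hsp_\pa$. Following \cite{AAA}, take $Eh=[j,u]$, so that $h_\pe=[j,q]$. Introduce a potential $p\in\msp_\pa$ by
\beq\label{pot}
p_x=\tfrac12[q,u]_\pa .
\eeq
The expression $[E^{-1}v,v']_\pa$ is symmetric in $v,v'\in\gsp_\pe$, because $E$ is a derivation with image $\gsp_\pe$. Therefore
\beq\label{ypx}
[y,p_x]=[[y,q],u]_\pa,\qquad y\in\hsp_\pa ,
\eeq
and $h_\pa=[j,p]$ solves the first equation in \eqref{proj}. Pairing the third equation with $y\in\hsp_\pa$ gives
\[
\<y,D\varpi_\pa\>=-\<[y,q],[j,q_x]\>-\<[y,q],[Eq,[j,q]]\>-\<[y,q],[u,[j,p]]\>.
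\]
The middle term vanishes by \eqref{det}, since $y,\e,j$ commute. By \eqref{ypx}, the last term equals $-\<[y,p_x],[j,p]\>$. Since $\ad(y)\ad(j)$ is symmetric, the right side is $-\tfrac12D\<[y,q+p],[j,q+p]\>$. Thus \eqref{proj} is solved by
\beq\label{nls.hw}
h=[j,q+p],\qquad \varpi=-E^{-1}([j,q_x]+[u,h]_\pe)-\tfrac12[q+p,h]_\pa .
\eeq
The term $Eh=[j,u]$ in \eqref{struct} is removed by the rotation $\Ad(\exp tj)$. Using $Eh=[j,u]$ and the first equation in \eqref{struct} to compare powers of $\lambda$ below, we obtain the following result.

\begin{thm}\label{thm:nls}
Each $j$ in the center of $\hsp_\pa$ gives an NLS system $u_t=\Rop([j,u])=D\varpi+[u,\varpi]$, with $\varpi$ defined by \eqref{pot} and \eqref{nls.hw}. It is equivalent to $U_t=V_x+[U,V]$ for the Lax pair
\[
U=\lambda\e+u,\qquad V=\lambda^2j+\lambda h+\varpi .
\]
If $j\in\zsp_\hsp$, the potential $p$ drops out.
\end{thm}

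\subsection{mKdV flow and hierarchies of integrable systems}

We now adapt the construction of \cite{DS,GHM}. Since $\gsp=\ker E\oplus E\gsp$, solving order by order gives unique series $\tau=\sum_{k\ge1}\lambda^{-k}\tau_k$ in $\gsp_\pe$ and $\rho=\sum_{k\ge1}\lambda^{-k}\rho_k$ in $\gsp_\pa$ such that
\beq\label{DS}
\exp(\ad\tau)(D+\lambda\e+u)=D+\lambda\e+\rho .
\eeq
Here $\tau_k,\rho_k$ are differential polynomials of weights $k,k+1$. By uniqueness they are $H_\pa$-equivariant, and $\sigma$ acts on them by $(-1)^k$. Their terms of lowest degree in $u$ are
\beq\label{lowest}
\tau_k=(-D)^{k-1}E^{-k}u+\cdots,\qquad \rho_k=\tfrac12[(-D)^{k-1}E^{-k}u,u]_\pa+\cdots .
\eeq

For $b\in\zsp$, the series $W^b=\exp(-\ad\tau)b=\sum_{l\ge0}\lambda^{-l}W^b_l$ commutes with $D+U$, where $U=\lambda\e+u$. That is,
\beq\label{rec}
DW^b_l+[u,W^b_l]+EW^b_{l+1}=0 .
\eeq
For $b\in\zsp_k$, define the $\hsp_\pe$-valued flow
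\beq\label{X}
X_{b,k}=-EW^b_{k+1}=DW^b_k+[u,W^b_k]=(-1)^{k+1}[b,E^{-k}D^ku]+\cdots .
\eeq
Then $X_{b,k}=DV+[U,V]$, where $V=(\lambda^kW^b)_+$ is the part polynomial in $\lambda$. Note that $\sigma U(\lambda)=U(-\lambda)$ and $\sigma V(\lambda)=V(-\lambda)$. Equation \eqref{rec} gives $X_{\e,1}=u_x$, $X_{b,0}=[u,b]$ and $\Rop X_{b,k}=-X_{b,k+2}$. So the mKdV flow is $-X_{\e,3}$, and the NLS flow of $j\in\zsp_\hsp$ is $X_{j,2}$.

Let $\partial$ be the derivative along $X_{b,k}$. We have $\exp(\ad\tau)(\partial+V)=\partial+\lambda^kb+\phi$ with $\phi=O(\lambda^{-1})$, and this operator commutes with \eqref{DS}. Hence $D\phi_\pe+[\lambda\e+\rho,\phi_\pe]=0$, whose leading term forces $\phi_\pe=0$. It follows that
\beq\label{cons}
\partial\rho=D\phi+[\rho,\phi],\qquad \partial W^{b'}+[V,W^{b'}]=0\quad(b'\in\zsp).
\eeq
For a second flow $(\partial',V')$, the last equation and $[W^b,W^{b'}]=0$ give $\partial V'-\partial'V+[V,V']=0$. So the flows commute.

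In the first equation, $[\rho,\phi]$ is orthogonal to $\zsp$, and it starts with a term in $\lambda^{-2}[\msp_\pa,\msp_\pa]$. Thus $\<b,\rho_k\>$ is a conserved density for $b\in\mathfrak c_k$, where
\beq\label{ck}
\mathfrak c_1=\msp_\pa,\qquad \mathfrak c_2=\{b\in\hsp_\pa:[b,\msp_\pa]=0\},\qquad \mathfrak c_k=\zsp_k\quad(k\ge3).
\eeq
By \eqref{X}, $\<c,u\>$ is also conserved when $c$ is central in $\hsp$.

Finally, varying \eqref{DS} and pairing with $b\in\zsp$ gives $\<b,\delta\rho\>=\<W^b,\delta u\>$ modulo total derivatives. For $b\in\zsp_k$ and $\mathfrak H_{b,k}=\int\<b,\rho_k\>\,dx$, this means
\beq\label{grad}
\delta\mathfrak H_{b,k}/\delta u=(W^b_k)_\pe .
\eeq
Together with \eqref{rec}, this establishes the following.

\begin{prop}\label{prop:hier}
The flows $X_{b,k}$, $b\in\zsp_k$, $k\ge1$, are local. They commute with each other and with the rotations $[u,y]$, $y\in\hsp_\pa$, and they have the bi-Hamiltonian form
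\[
X_{b,k}=\Hop(\delta\mathfrak H_{b,k}/\delta u),\qquad \Jop(X_{b,k})=-\delta\mathfrak H_{b,k+2}/\delta u .
\]
Each flow conserves $\<b',\rho_l\>$ for $b'\in\mathfrak c_l$, and $\<c,u\>$ for $c$ central in $\hsp$.
\end{prop}

\section{Completeness of the hierarchies}\label{sec:complete}

After reversing $t$, we write the mKdV system as
\beq\label{mkdv}
u_t=F:=X_{\e,3}=Au_{xxx}+\cdots,\qquad A=E^{-2}|_{\hsp_\pe}.
\eeq
A \emph{local symmetry} is an $\hsp_\pe$-valued local function $P$ with $D_tP=F'(P)$, where $F'$ is the Fr\'echet derivative. A \emph{local conserved density} is a local function $T$ such that $D_tT$ is the total $x$-derivative of a local function.

\begin{thm}\label{thm:complete}
For every $M$ and every $\e$, the mKdV system has the following properties.
\begin{enumerate}
\item[(i)] Each local symmetry is, in a unique way, a finite sum
\[
[u,y]+\sum_{k\ge1}X_{b_k,k},\qquad y\in\hsp_\pa,\quad b_k\in\zsp_k .
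\]
\item[(ii)] Modulo constants and total derivatives, each local conserved density is, in a unique way, a finite sum
\[
\<c,u\>+\sum_{k\ge1}\<b_k,\rho_k\>,\qquad c\text{ central in }\hsp,\quad b_k\in\mathfrak c_k .
\]
\end{enumerate}
\end{thm}

Uniqueness follows from \eqref{lowest}, \eqref{X} and Lemma~\ref{lem:gen}. For existence, we first show that a symmetry is determined by its constant and linear terms. We then show that the poles of multi-wave solutions encode the Lie bracket of $\gsp$. A local symmetry must preserve these poles, and so its linear part is a derivation of $\gsp$.

\subsection{Reduction to linear terms}

A symmetry satisfies an equation of the form
\beq\label{lin}
D_tP=AD^3P+B_1D^2P+B_2DP+B_3P,
\eeq
where $B_l$ is a matrix of differential polynomials of weight $l$. So does the gradient $P=\delta T/\delta u$ of a conserved density, because it obeys $D_tP=-F'^*(P)$ and $A$ is symmetric.

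\begin{lem}\label{lem:poly}
Every local solution $P$ of \eqref{lin} is a differential polynomial. If it has no constant or linear terms, then $P=0$.
\end{lem}

\begin{proof}
Suppose first that $P$ is a nonzero polynomial whose part of lowest degree has degree $d\ge2$. That part is a symmetry of $u_t=Au_{xxx}$. Polarize it, and evaluate it on $d$ eigenvectors of $A$, with eigenvalues $A_l$, multiplied by $\exp(\kappa_lx)$. The result is polynomial in the $\kappa_l$ and is annihilated by
\beq\label{nonres}
\textstyle\sum_lA_l\kappa_l^3-\big(\sum_l\kappa_l\big)^3A .
\eeq
Each eigenvalue of this matrix contains the monomial $\kappa_1^2\kappa_2$, so the matrix is generically invertible. Hence the lowest part vanishes, which is a contradiction.

Now let $P$ be smooth, of order at most $N$. The weight components of its Taylor series at zero are polynomial solutions of \eqref{lin}. Those of weight above $N+1$ have no constant or linear terms, so they vanish. After subtracting the others, we may assume that $P$ has zero Taylor series.

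Put $P_l=\partial P/\partial(D^lu)$. Differentiating \eqref{lin} with respect to $D^{N+3}u$ gives $[A,P_N]=0$. For $N\ge1$, differentiating with respect to $D^{N+2}u$ gives
\[
3A\,DP_N=[P_{N-1},A]+P_N\,\partial F/\partial u_{xx}-B_1P_N .
\]
Take the block diagonal part relative to the eigenspaces of $A$, which removes the commutator. The matrices $\partial F/\partial u_{xx}$ and $B_1$ depend only on $u$. If $P_N$ were non-constant and of order $m\geq0$, then only the left side would depend on $D^{m+1}u$. So $P_N$ is constant. For $N=0$, the same differentiation shows that $DP_0$ depends only on $u$, and again $P_0$ is constant. This constant is zero because the Taylor series vanishes. Descending induction on $N$ gives $P=0$.
\end{proof}

By the homotopy formula, a conserved density is therefore equivalent to a polynomial one with a polynomial flux. Since $F$ is homogeneous in weight, we may treat each weight separately.

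\subsection{Multi-wave solutions}

We complexify, and let $\gsp_a$ be the eigenspace of $E$ with eigenvalue $a\ne0$, so that $\sigma\gsp_a=\gsp_{-a}$. Define
\[
\pi w=E(w-\sigma w).
\]
This map kills $\gsp_\pa$. On $\gsp_a$ it is $\pi r=a(r+\sigma r)$, an isomorphism onto the eigenspace of $A$ with eigenvalue $a^{-2}$.

For $l=1,\dots,N$, choose $r_l\in\gsp_{a_l}$ and $\lambda_l\in\mathbb C$, and set
\[
\kappa_l=-a_l\lambda_l,\qquad \omega_l=-a_l\lambda_l^3,\qquad \epsilon_l=\varepsilon_l\exp(\kappa_lx+\omega_lt),
\]
where the $\varepsilon_l$ are commuting parameters with $\varepsilon_l^2=0$. For a set $S$ of indices, $\kappa_S,\omega_S$ denote sums and $\epsilon_S$ denotes the product. By \eqref{nonres}, the matrix $\omega_S-\kappa_S^3A$ is invertible for generic $\lambda_l$ when $|S|\ge2$. Hence \eqref{mkdv} has a unique solution
\beq\label{waves}
u=\sum_{S\ne\emptyset}\epsilon_Su_S,\qquad u_l=\pi r_l .
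\eeq
Each $u_S$ is multilinear in the $r_l$ and rational in the $\lambda_l$, $l\in S$. In the same way, a solution of the linearized equation having this form is determined by its coefficients with $|S|=1$.

\begin{lem}\label{lem:waves}
For $S\subseteq\{1,\dots,N-1\}$ we have $u_{S\cup\{N\}}=\pi w_S$, where $w_\emptyset=r_N$ and
\beq\label{wS}
(\kappa_S+\kappa_N+\lambda_NE)w_S=-\sum_{\emptyset\ne S'\subseteq S}[u_{S'},w_{S\setminus S'}].
\eeq
\end{lem}

\begin{proof}
Let $u$ be the solution with $N-1$ waves, with Lax pair $U,V$, and put $\mu=\lambda_N$. Equation \eqref{wS} says that $w=\epsilon_N\sum\epsilon_Sw_S$ solves $w_x+[U(\mu),w]=0$. By zero curvature, $w_t+[V(\mu),w]$ solves the same equation. Its coefficient with $S=\emptyset$ is $(\omega_N+\mu^3a_N)r_N=0$, so it vanishes.

Let $Y=w/(\lambda-\mu)-\sigma w/(\lambda+\mu)$. Then $Y_x+[U,Y]=\pi w$, and $Y_t+[V,Y]$ is polynomial in $\lambda$. Put $\tilde u=u+\pi w$ and $\tilde V=V+Y_t+[V,Y]$. Since $\varepsilon_N^2=0$, the pair $\lambda\e+\tilde u,\tilde V$ is a gauge transform of $U,V$ and has zero curvature. Hence $Z=\tilde V-V[\tilde u]$ satisfies
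\[
Z_x+[\lambda\e+\tilde u,Z]=\tilde u_t-F[\tilde u]\in\hsp_\pe .
\]
Suppose that the polynomial $Z$ has a nonzero leading term $\lambda^dZ_d$. The coefficient of $\lambda^{d+1}$ gives $Z_d\in\gsp_\pa$. The $\gsp_\pa$-part of the coefficient of $\lambda^d$ then gives $(Z_d)_x=0$. But every term of $Z$ contains $\epsilon_N$, and so has a nonzero wave number. Thus $Z=0$ and $\tilde u$ solves \eqref{mkdv}. Uniqueness of \eqref{waves} completes the proof.
\end{proof}

For $S=\{l\}$, equation \eqref{wS} yields
\beq\label{wl}
w_l=-\frac{[r_l,r_N]}{\lambda_N-\lambda_l}+\frac{[\sigma r_l,r_N]}{\lambda_N+\lambda_l},
\eeq
and hence
\beq\label{u12}
u_{12}=\frac{\pi[r_1,r_2]}{\lambda_1-\lambda_2}+\frac{\pi[\sigma r_1,r_2]}{\lambda_1+\lambda_2}.
\eeq
Next let $N=3$ and $a_1=-a_2=a$. Then $s=[r_1,r_2]$ lies in $\gsp_\pa$, so $u_{12}$ has no pole along $\lambda_1=\lambda_2$. We have $u_{123}=\pi w_{12}$, where
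\beq\label{w12}
(\kappa_{123}+\lambda_3E)w_{12}=-\Xi,\qquad \Xi=[u_1,w_2]+[u_2,w_1]+[u_{12},r_3].
\eeq
Consider a generic point with $\lambda_1=\lambda_2=\mu$, $\lambda_3=\lambda$. There the operator on the left is singular only on $\gsp_{a_3}$, where it equals $-a(\lambda_1-\lambda_2)$. The term $[u_{12},r_3]$ has no component in $\gsp_{a_3}$, since $u_{12}\in\gsp_\pe$. By \eqref{wl} and the Jacobi identity, the $\gsp_{a_3}$-component of $-\Xi$ at this point is $a[Y_s,r_3]$, where
\[
Y_s=\frac{s}{\lambda-\mu}-\frac{\sigma s}{\lambda+\mu}=\frac{2(\mu s_\hsp+\lambda s_\msp)}{\lambda^2-\mu^2}.
\]
Therefore
\beq\label{u123}
u_{123}=-\frac{\pi[Y_s,r_3]}{\lambda_1-\lambda_2}+\text{regular terms}.
\eeq

\subsection{Symmetries}

We first exclude a constant symmetry $c\ne0$. For constant $u=c$, equation \eqref{DS} gives $|\lambda\e+c|^2=|\lambda\e+\rho|^2$. Hence $\<\e,\rho_1\>=\frac12|c|^2\neq0$ and $\<\e,\rho_3\>=-\frac12|\rho_1|^2\ne0$. Now put $u=f(x)c$. By \eqref{X}, \eqref{grad} and Euler's identity for the quartic form $\<\e,\rho_3(c)\>$,
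\[
\<c,F\>=D\big(c_1f_{xx}+c_2ff_x-2|\rho_1(c)|^2f^3\big)
\]
for some constants $c_1,c_2$. This is not invariant under constant shifts of $f$, so $c$ is not a symmetry.

Let $P=CD^ku+\cdots$ be a symmetry of weight $k+1\ge1$. The linear terms of the symmetry condition give $[C,A]=0$. So we can define $\Omega:\gsp_a\to\gsp_a$ by $\pi\Omega r=(-a)^kC\pi r$, and then $\sigma\Omega=(-1)^k\Omega\sigma$. Write
\beq\label{ss}
s=[r_1,r_2],\qquad s'=[\Omega r_1,r_2]+[r_1,\Omega r_2].
\eeq
Let $\delta u$ be the variation of \eqref{waves} under $\delta r_l=\lambda_l^k\Omega r_l$. Both $P[u]$ and $\delta u$ solve the linearized equation, and their coefficients with $|S|=1$ agree. Hence $P[u]=\delta u$.

The coefficient of $\epsilon_1\epsilon_2$ says that $\kappa_{12}^kCu_{12}-\delta u_{12}$ is a polynomial. By \eqref{u12}, its residue at $\lambda_1=\lambda_2$ gives $\Omega s=s'$ whenever $a_1+a_2\ne0$.

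When $a_1+a_2=0$, take the coefficient of $\epsilon_1\epsilon_2\epsilon_3$. The nonlinear terms of $P$ involve only the $u_S$ with $|S|\le2$, and these are regular at a generic point of $\lambda_1=\lambda_2$. So $\kappa_{123}^kCu_{123}-\delta u_{123}$ is regular there. By \eqref{u123}, its residue gives the polynomial identity
\beq\label{res3}
\lambda^k[\Omega,\ad(\mu s_\hsp+\lambda s_\msp)]=\mu^k\ad(\mu s'_\hsp+\lambda s'_\msp)\quad\text{on }\gsp_\pe .
\eeq
Setting $\lambda=\mu$ gives $[\Omega,\ad s]=\ad s'$. By Lemma~\ref{lem:der}, $\Omega=\ad b$ for some $b\in\gsp_\pa$ with $\sigma b=(-1)^kb$. Then \eqref{res3} holds for all $s\in\gsp_\pa$, with $s'=[b,s]$.

If $k=0$, then $b\in\hsp_\pa$. If $k\ge1$, setting $\mu=0$ gives $[b,\msp_\pa]=0$. For odd $k$ this implies $[b,\hsp_\pa]=0$, because $[b,\hsp_\pa]$ lies in $\msp_\pa$ and is orthogonal to $\msp_\pa$. For even $k\geq2$ and $s\in\hsp_\pa$, equation \eqref{res3} reads $\mu(\lambda^k-\mu^k)\ad[b,s]=0$. Thus $b$ is central in $\gsp_\pa$ in both cases.

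By \eqref{X}, the symmetry $X_{b,k}$, or $[u,b]$ if $k=0$, has $\Omega=-\ad b$. Adding it to $P$ cancels the linear terms, so the sum vanishes by Lemma~\ref{lem:poly}. Since $P$ is real, $b$ is real by uniqueness. This proves Theorem~\ref{thm:complete}(i).

\subsection{Conservation laws}

Let $D_tT=D\Phi$ with $T,\Phi$ polynomial. Evaluating on \eqref{waves} gives $\omega_ST_S=\kappa_S\Phi_S$. Suppose $|S|\ge3$. On the hyperplane $\kappa_S=0$, the polynomial $\omega_S$ is not identically zero, by \eqref{nonres}, and each proper subset of the $\lambda_l$ is unconstrained. So all $u_{S'}$ with $S'\subseteq S$ are regular at generic points of the hyperplane, and
\beq\label{TS}
T_S=0\quad\text{on }\kappa_S=0 .
\eeq

Let $T$ have weight $k+1\ge2$. Modulo total derivatives, $T=\frac12\<u,CD^{k-1}u\>+\cdots$ with $C^{\rm t}=(-1)^{k-1}C$. Equation \eqref{lin} gives $[C,A]=0$. So $C$ is encoded by the map $\Omega:\gsp_a\to\gsp_a$ defined through
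\[
\<\Omega r,r'\>=a^{k-2}\<\pi r,C\pi r'\>,\qquad r\in\gsp_a,\quad r'\in\gsp_{-a}.
\]
This map is skew, and $\sigma\Omega=(-1)^k\Omega\sigma$. The quadratic part of $T$ pairs two such waves, with the same $\lambda$, to give $a\lambda^{k-1}\<\Omega r,r'\>$. We keep the notation \eqref{ss}.

Take three waves with $a_1+a_2+a_3=0$. On $\kappa_{123}=0$ we have $\lambda_1-\lambda_2=a_3\xi$ and its cyclic permutations, for a single parameter $\xi$. By \eqref{u12}, the residue of \eqref{TS} at $\xi=0$ gives
\[
\<\Omega[r_1,r_2],r_3\>+\<\Omega[r_2,r_3],r_1\>+\<\Omega[r_3,r_1],r_2\>=0 .
\]
Since $\Omega$ is skew, this says $\Omega s=s'$.

Next take four waves with $a_1=-a_2=a$ and $a_3=-a_4=\tilde a$. Define $\tilde s,\tilde s'$ from $r_3,r_4$ as in \eqref{ss}. On $\kappa_{1234}=0$, put $\xi=a(\lambda_1-\lambda_2)=-\tilde a(\lambda_3-\lambda_4)$. Consider a generic point with $\lambda_1=\lambda_2=\mu$ and $\lambda_3=\lambda_4=\lambda$. The only singular terms in $T_{1234}$ are those that pair a three-wave coefficient with the remaining wave. By \eqref{u123}, the terms with $u_{123}$ and $u_{124}$ have the residue
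\[
a\tilde a\lambda^{k-1}\big(\<\Omega[Y_s,r_4],r_3\>-\<\Omega[Y_s,r_3],r_4\>\big)=a\tilde a\lambda^{k-1}\<Y_s,\tilde s'\>
\]
at $\xi=0$. The other two terms are found by exchanging the two pairs of waves, which reverses the sign of $\xi$. Hence
\beq\label{res4}
\lambda^{k-1}\<\mu s_\hsp+\lambda s_\msp,\tilde s'\>+\mu^{k-1}\<\lambda\tilde s_\hsp+\mu\tilde s_\msp,s'\>=0 .
\eeq
We have $\<s,\tilde s'\>=-\<[\Omega,\ad s]r_3,r_4\>$ and $\<\tilde s,s'\>=\<[s',r_3],r_4\>$. So setting $\lambda=\mu$ gives $[\Omega,\ad s]=\ad s'$. By Lemma~\ref{lem:der}, $\Omega=\ad b$ with $b\in\gsp_\pa$ and $\sigma b=(-1)^kb$.

Now \eqref{res4} says that the product of $\<s,[b,\tilde s]\>$ with the following factor vanishes:
\[
\begin{array}{ll}
\mu(\lambda^{k-1}-\mu^{k-1}),&k\text{ odd},\ s\in\hsp_\pa,\ \tilde s\in\msp_\pa;\\
\lambda^k-\mu^k,&k\text{ even},\ s,\tilde s\in\msp_\pa;\\
\lambda\mu(\lambda^{k-2}-\mu^{k-2}),&k\text{ even},\ s,\tilde s\in\hsp_\pa .
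\end{array}
\]
These are exactly the conditions \eqref{ck}. By \eqref{lowest}, the density $\<b,\rho_k\>$ has $\Omega=-2\ad b$. So the gradient of $T+\frac12\<b,\rho_k\>$ has no constant or linear terms, and it vanishes by Lemma~\ref{lem:poly}. As before, $b$ is real.

It remains to treat $T=\<c,u\>$ with $c\in\hsp_\pe$. Take three waves with $a_1=-a_2=a$. Since $\<c,\pi w\>=2\<c,Ew\>$, equations \eqref{w12} and \eqref{TS} give $\<c,\Xi\>=0$ on $\kappa_{123}=0$. We evaluate this at $\lambda_1=\lambda_2=\mu\ne0$, $\lambda_3=0$, where $\Xi$ is regular. With $v_l=r_l+\sigma r_l$, we find
\[
w_l=\mu^{-1}[v_l,r_3],\qquad u_{12}=-a\mu^{-1}[v_1,v_2]_\pe,\qquad \Xi=a\mu^{-1}[[v_1,v_2]_\pa,r_3].
\]
By Lemma~\ref{lem:gen}, it follows that $[\hsp_\pa,c]=0$.

Thus $\ad c$ generates orthogonal automorphisms of $\hsp$ that preserve $\hsp_\pa$ and $\hsp_\pe$, and hence preserve $\Hop$. They also preserve $\mathfrak H_{\e,3}$, because $\<W^\e_3,[u,c]\>=\<c,DW^\e_3-F\>$ is a total derivative. So $[u,c]$ is a symmetry of $F=\Hop(\delta\mathfrak H_{\e,3}/\delta u)$. By part (i), it equals $[u,y]$ for some $y\in\hsp_\pa$. Then $c-y$ commutes with $\hsp_\pe$, which generates $\hsp$. So $c-y$ is central in $\hsp$, and $T=\<c-y,u\>$. This completes the proof of Theorem~\ref{thm:complete}.\qed

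\section{Geometric curve flows}\label{sec:curves}

By \eqref{rec}, the choice $h=W^b_{k-1}$, $\varpi=W^b_k$ solves \eqref{struct} with $u_t=X_{b,k}-X_{b,k-2}$, for any $b\in\zsp_k$, $k\ge2$. These curve flows are $G$-invariant, because the centralizer of $\e$ in $G$ is connected and therefore fixes $b$.

The principal normal $\nabla_x\gamma_x$ has components $-Eu$, and the Jacobi operator $R_{\gamma_x}=R(\cdot,\gamma_x)\gamma_x$ corresponds to $-E^2$. For $j\in\zsp_\hsp$, let $j_{\gamma_x}$ be the map on $T_\gamma M$ corresponding to $\ad(j)$. The NLS curve flow $h=[j,q]$ then reads
\beq\label{binormal}
\gamma_t=j_{\gamma_x}R_{\gamma_x}^{-1}(\nabla_x\gamma_x).
\eeq

\subsection{Local bi-normal flows}

We call a curve flow \emph{bi-normal} if $h_\pe$ is the image of the principal normal under an arbitrary constant linear map. Equivalently, $h_\pe=ELu$ for some $L\in\operatorname{End}(\hsp_\pe)$. We call the flow \emph{local} if \eqref{proj} is solved by local functions $h_\pa,\varpi_\pa$, normalized to vanish at $u=0$.

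\begin{thm}\label{thm:rigid}
The local bi-normal flows are exactly the flows \eqref{binormal} with $j\in\zsp_\hsp$. In particular, each one is $G$-invariant and integrable.
\end{thm}

\begin{proof}
The flows \eqref{binormal} are local by Theorem~\ref{thm:nls}. For the converse we use the root notation of the appendix.

\emph{Step 1: the locality conditions.} A total derivative that depends only on $u$ must vanish. Hence $[u,ELu]_\pa=0$, $h_\pa=0$, and $\varpi_\pe=-Lu_x-E^{-1}[u,ELu]$. The quadratic and cubic parts of $[u,\varpi_\pe]_\pa$ must each be a total derivative. Pairing with $b\in\msp_\pa$ and $y\in\hsp_\pa$, we obtain
\begin{gather}
E\ad(b)L+L^{\rm t}E\ad(b)=0,\qquad \ad(y)L+L^{\rm t}\ad(y)=0,\label{quad}\\
\<[y,q],[u,ELu]\>=0 .\label{cub}
\end{gather}

\emph{Step 2: $L$ is diagonal.} The case $b=\e$ gives $L^{\rm t}=-E^2LE^{-2}$. Then \eqref{quad} says that $L$ commutes with all $E^{-1}\ad(b)$ and all $E^{-2}\ad(y)$. For $b\in\asp$ and $y\in\tsp$, these operators are diagonal in the basis $v_\alpha=r_\alpha+\sigma r_\alpha$, $\alpha\in\Delta_\e$. Their eigenvalues are $\alpha(b)/\alpha(\e)$ and $-\i\alpha(y)/\alpha(\e)^2$. By Lemma~\ref{lem:roots}(i), the joint spectrum is simple. Hence $\Theta=E^2L$ is diagonal, say $\Theta v_\alpha=\i\theta_\alpha v_\alpha$.

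Extend $\Theta$ to $\gsp_\pe$ by giving it the eigenvalue $\i\theta_\alpha$ on both $r_\alpha$ and $\sigma r_\alpha$. It commutes with $E$, and therefore with $\ad(\gsp_\pa)$. Since $\Theta$ is skew and $\<v_\alpha,v_{\alpha^*}\>\ne0$, we have $\theta_{\alpha^*}=-\theta_\alpha$. Put $\theta_\alpha=0$ when $\alpha(\e)=0$.

\emph{Step 3: $\theta$ is additive.} Let $\alpha$, $\beta$ and $\eta=\alpha+\beta$ be positive roots. If $\alpha(\e)=0$ or $\beta(\e)=0$, then $\theta_\eta=\theta_\alpha+\theta_\beta$ because $\Theta$ commutes with $\ad(\gsp_\pa)$.

Otherwise $\alpha,\beta\in\Delta_\e$. Write \eqref{cub} as $\<[y,q],[Eq,\Theta q]\>=0$, with $y\in\tsp$ and $q=\sum x_\nu(r_\nu-\sigma r_\nu)$, and apply \eqref{det}. The monomial $x_\alpha x_\beta x_{\eta^*}$ arises only from the triple $r_\alpha,r_\beta,\sigma r_{\eta^*}$ and its image under $\sigma$, since the eigenvalues of $E$ must sum to zero. The two contributions are equal, because both the determinant and the product of the signs in $q$ are reversed. Also $\<r_\alpha,[r_\beta,\sigma r_{\eta^*}]\>\ne0$. So the determinant vanishes:
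\[
(\theta_\alpha+\theta_\beta-\theta_\eta)\big(\alpha(y)\beta(\e)-\beta(y)\alpha(\e)\big)=0 .
\]
If the second factor vanishes for all $y\in\tsp$, then $\alpha,\beta,\eta$ are fixed by $*$, by Lemma~\ref{lem:roots}(ii), and so $\theta_\alpha=\theta_\beta=\theta_\eta=0$. Thus $\theta_\eta=\theta_\alpha+\theta_\beta$ in every case.

By induction on height, $\theta_\alpha=\alpha(j)$ for some $j$ in the complexified Cartan subalgebra. The roots of $\gsp_\pa$ vanish on $j$, so $j$ is central in $\gsp_\pa$. The relation $\theta_{\alpha^*}=-\theta_\alpha$ gives $\sigma j=j$. Hence $\Theta=\ad(j)$, and $j$ is real because $L$ is real. Therefore $h=\Theta q=[j,q]$ with $j\in\zsp_\hsp$.
\end{proof}

\subsection{Spaces and frames with local NLS flows}

Let $\Pi_\e$ be the set of simple roots with $\alpha(\e)\ne0$. These roots are linear coordinates on $\zsp$, and the other simple roots vanish on $\zsp$. By \eqref{satake}, $\alpha(\sigma b)=-\alpha'(b)$ for $\alpha\in\Pi_\e$ and $b\in\zsp$. So $\zsp_\hsp$ is defined in $\zsp$ by the equations $\alpha(b)=-\alpha'(b)$, and
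\beq\label{count}
\dim\zsp_\hsp=\text{the number of arrows joining two nodes of }\Pi_\e .
\eeq
The Satake diagrams with arrows are given by the tables in \cite{Ara,Hel}. Combining them with Theorems~\ref{thm:complete} and~\ref{thm:rigid}, we arrive at the classification.

\begin{thm}\label{thm:list}
The following are equivalent: {\rm(a)} there is a nonzero local bi-normal flow; {\rm(b)} the mKdV system has a local symmetry of positive even order; {\rm(c)} $\zsp_\hsp\ne0$; {\rm(d)} up to local isomorphism, $(M,\e)$ is in Table~\ref{table}. The space of local bi-normal flows has dimension \eqref{count}.
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
Type&$M$&Arrows&Condition on $\e$\\\hline
&compact simple Lie group&all nodes paired&none\\
A\,III&$SU(m+n)/S(U(m)\times U(n))$, $m<n$&$\alpha_l\leftrightarrow\alpha_{m+n-l}$, $l\le m$&none\\
A\,III&$SU(2m)/S(U(m)\times U(m))$&$\alpha_l\leftrightarrow\alpha_{2m-l}$, $l<m$&$s_1>s_m$\\
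D\,I&$SO(2m+2)/(SO(m)\times SO(m+2))$&$\alpha_m\leftrightarrow\alpha_{m+1}$&rank $m$\\
D\,III&$SO(2n)/U(n)$, $n$ odd&$\alpha_{n-1}\leftrightarrow\alpha_n$&rank $n-1$\\
E\,II&$E_6/(SU(6)\cdot SU(2))$&$\alpha_1\leftrightarrow\alpha_6$, $\alpha_3\leftrightarrow\alpha_5$&$(\alpha_1+\alpha_3)(\e)>0$\\
E\,III&$E_6/(Spin(10)\cdot U(1))$&$\alpha_1\leftrightarrow\alpha_6$&$\alpha_1(\e)>0$
\end{tabular}
\medskip
\caption{Roots are numbered as in Bourbaki. In the classical cases $\e$ is viewed as a rectangular or skew matrix, with singular values $s_1\ge s_2\ge\cdots$.}\label{table}
\end{table}

\section{Integrable systems in $SU(n+1)/U(n)$ and $SO(2n)/U(n)$}\label{sec:examples}

In $SU(n+1)/U(n)$ with $n\ge2$, both $\zsp_\hsp$ and $\zsp_\msp$ are one-dimensional. So every flow in the two hierarchies of \cite{AAA} is local. Together with the $\mathfrak u(n-1)$ rotations, these flows span all local symmetries of the mKdV system.

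In $SO(2n)/U(n)$, the frame used in \cite{AAA} has $\e$ of rank $2$. For $n\ge4$ this gives $\zsp=\mathbb R\e$, so no choice of bi-normal flow in that frame avoids nonlocality. When $n$ is even, no other frame avoids it either. When $n=2m+1$ is odd, a frame with $\e$ of maximal rank does, and we now work out the resulting system.

Represent $\mathfrak{so}(2n)$ by the matrices $\left(\begin{smallmatrix}\mathbf B&\mathbf A\\\bar{\mathbf A}&\bar{\mathbf B}\end{smallmatrix}\right)$, where $\mathbf B=-\mathbf B^\dagger$ describes $\hsp$ and $\mathbf A=-\mathbf A^{\rm t}$ describes $\msp$. The brackets are
\[
[\mathbf B,\mathbf A]=\mathbf B\mathbf A+\mathbf A\mathbf B^{\rm t},\qquad
[\mathbf A_1,\mathbf A_2]=\mathbf A_1\bar{\mathbf A}_2-\mathbf A_2\bar{\mathbf A}_1 .
\]
Take $\e=\diag(\JJ,0)$, where $\JJ$ is the standard real symplectic $2m\times2m$ matrix. We omit the normalization of $\e$, which only rescales $t$. Then $\hsp_\pa=\mathfrak{sp}(m)\oplus\mathfrak u(1)$, and
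\[
u=\bpm\i\QQ&\vv\\-\vv^\dagger&0\epm,\qquad \QQ^\dagger=\QQ,\quad \QQ\JJ=\JJ\QQ^{\rm t},\quad \vv\in\mathbb C^{2m}.
\]
Elements of $\msp_\pa$ have zero last row and column, so $j=\diag(0,\dots,0,-\i)$ lies in $\zsp_\hsp$.

Put $\tilde\vv=\JJ\bar\vv$ and $\zz=\i\vv_x+\QQ\vv$, and let
\[
h=\bpm0&\i\tilde\vv\\-\i\tilde\vv^{\rm t}&0\epm\in\msp,\qquad
\varpi=\bpm\i\tilde\vv\tilde\vv^\dagger&\zz\\-\zz^\dagger&\i|\vv|^2\epm\in\hsp .
\]
We use the identities $\vv^\dagger\JJ=-\tilde\vv^{\rm t}$, $\tilde\vv^\dagger\JJ=\vv^{\rm t}$ and $\tilde\vv^\dagger\vv=0$. Multiplying out gives $Eh=[j,u]$ and $Dh+[u,h]+E\varpi=0$, and shows that $D\varpi+[u,\varpi]$ lies in $\hsp_\pe$. Its components give the NLS system of Theorem~\ref{thm:nls}.

\begin{prop}
In $SO(4m+2)/U(2m+1)$, the bi-normal flow \eqref{binormal} yields the local, bi-Hamiltonian, $Sp(m)\times U(1)$-invariant system
\beq\label{new}
\begin{aligned}
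\QQ_t&=(\vv\vv^\dagger+\tilde\vv\tilde\vv^\dagger)_x-\i[\QQ,\vv\vv^\dagger-\tilde\vv\tilde\vv^\dagger],\\
\vv_t&=\i\vv_{xx}+\QQ_x\vv+\i(\QQ^2+|\vv|^2)\vv .
\end{aligned}
\eeq
\end{prop}

This system couples a quaternionic Hermitian matrix to a quaternionic vector. For $m=1$, $\QQ$ is a real scalar and $\vv\vv^\dagger+\tilde\vv\tilde\vv^\dagger=|\vv|^2I$. Then \eqref{new} is the system found in \cite{AAA} for $SU(4)/U(3)\simeq SO(6)/U(3)$, a vector form of Newell's long wave--short wave model \cite{New}. Related multi-component systems have been constructed from Miura maps by Tsuchida \cite{Tsu}.

\section{Concluding remarks}\label{sec:remarks}

Two different centers control NLS flows in a symmetric space. The center of $\hsp_\pa$, used in \cite{AAA}, produces NLS systems involving one potential. Its subspace $\zsp_\hsp$ produces the local ones, and Theorems~\ref{thm:complete} and~\ref{thm:rigid} show that there are no others, either among symmetries of the mKdV system or among bi-normal flows. The same results hold in the dual noncompact spaces, since replacing $\msp$ by $\i\msp$ only changes the sign of $\Rop$.

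We have not classified symmetries that depend explicitly on $x,t$ or on nonlocal variables. Nor have we classified the symmetries of the NLS systems themselves. Their dispersion matrix can be singular, as in \eqref{new}, and then the argument of Lemma~\ref{lem:poly} does not apply.

\appendix
\section{Symmetric Lie algebra $\gsp/\hsp$}

\begin{lem}\label{lem:gen}
After complexification, the brackets $[r_1,r_2]$ with $r_1\in\gsp_a$, $r_2\in\gsp_{-a}$, $a\ne0$, span $\gsp_\pa$. The elements $[r_1+\sigma r_1,r_2+\sigma r_2]_\pa$ span $\hsp_\pa$. An element of $\gsp_\pa$ that commutes with $\hsp_\pe$ is zero.
\end{lem}

\begin{proof}
The space $\gsp_\pe+[\gsp_\pe,\gsp_\pe]$ is a nonzero $\sigma$-stable ideal, so it equals $\gsp$. This gives the first claim, and applying $1+\sigma$ gives the second. An element of $\gsp_\pa$ that commutes with $\hsp_\pe$ also commutes with $\msp_\pe=E\hsp_\pe$, and hence with $\gsp$.
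\end{proof}

\begin{lem}\label{lem:der}
Let $\Omega\in\operatorname{End}(\gsp_\pe)$ commute with $E$ and satisfy $\sigma\Omega=(-1)^k\Omega\sigma$. In the notation \eqref{ss}, suppose that $\Omega s=s'$ when $a_1+a_2\ne0$, and that $[\Omega,\ad s]=\ad s'$ on $\gsp_\pe$ when $a_1+a_2=0$. Then $\Omega=\ad b$ for some $b\in\gsp_\pa$ with $\sigma b=(-1)^kb$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gen}, each $s\in\gsp_\pa$ determines a unique $\Omega s\in\gsp_\pa$ with $\ad(\Omega s)=[\Omega,\ad s]$ on $\gsp_\pe$. The extended map obeys the Leibniz rule on $\gsp_\pe\times\gsp_\pe$ by hypothesis, and on $\gsp_\pa\times\gsp_\pe$ by definition. It does so on $\gsp_\pa\times\gsp_\pa$ because $\gsp_\pa$ acts faithfully on $\gsp_\pe$. Since $\gsp$ is semisimple, $\Omega=\ad b$. Finally, $[\Omega,E]=0$ gives $[b,\e]=0$, and faithfulness gives the parity of $b$.
\end{proof}

Let $q=\sum q_\nu$, where $q_\nu$ is a joint eigenvector of three operators $T_1,T_2,T_3$ with column of eigenvalues $\xi_\nu$. Since $\<\cdot,[\cdot,\cdot]\>$ is alternating,
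\beq\label{det}
\<T_1q,[T_2q,T_3q]\>=\tfrac16\sum\det(\xi_\nu,\xi_{\nu'},\xi_{\nu''})\<q_\nu,[q_{\nu'},q_{\nu''}]\>.
\eeq
If the $T_l$ are commuting inner derivations, only triples with $\xi_\nu+\xi_{\nu'}+\xi_{\nu''}=0$ contribute, and so the sum vanishes.

Choose a Cartan subspace $\asp\subset\msp$ containing $\e$, and choose $\tsp\subset\hsp$ so that $\asp\oplus\tsp$ is a Cartan subalgebra of $\gsp$. Roots $\alpha=\alpha_\asp+\alpha_\tsp$ are defined by $[b,r_\alpha]=\i\alpha(b)r_\alpha$. Order them lexicographically, using first $\e$, then the rest of a basis of $\asp$, then a basis of $\tsp$. Put $\Delta_\e=\{\alpha:\alpha(\e)>0\}$ and $\alpha^*=\alpha_\asp-\alpha_\tsp$, so that $\sigma r_\alpha$ has the root $-\alpha^*$.

A simple root is black if $\alpha_\asp=0$, and white otherwise. It is standard \cite{Ara,Hel} that there is an involution $\alpha\mapsto\alpha'$ of the white roots such that
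\beq\label{satake}
\alpha^*-\alpha'\text{ is a sum of black roots}.
\eeq
The arrows of the Satake diagram join the pairs with $\alpha\ne\alpha'$.

\begin{lem}\label{lem:roots}
Let $\alpha,\beta\in\Delta_\e$ and $c=\beta(\e)/\alpha(\e)$.
\begin{enumerate}
\item[(i)] If $\beta_\asp=c\alpha_\asp$ and $\beta_\tsp=c^2\alpha_\tsp$, then $\alpha=\beta$.
\item[(ii)] If $\alpha+\beta$ is a root and $\beta_\tsp=c\alpha_\tsp$, then $\alpha_\tsp=\beta_\tsp=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $c\ge1$. The restricted roots form a possibly non-reduced root system, so $c=1$ or $c=2$. If $c=2$, then $|\beta|^2\ge4|\alpha|^2$. But squared root lengths in $\gsp$ have ratio at most $3$.

(ii) Suppose $\alpha_\tsp\ne0$. The element $[r_\alpha,\sigma r_\alpha]$ lies in the complexification of $\msp$ and commutes with $\asp$, so it lies in the complexification of $\asp$. Its $\tsp$-weight is nonzero, so it vanishes. Thus $\alpha-\alpha^*$ is neither zero nor a root. This gives $(\alpha,\alpha^*)\le0$, that is, $|\alpha_\tsp|\ge|\alpha_\asp|$. The same holds for $\beta$.

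Both $\alpha_\asp$ and $\beta_\asp$ are positive on $\e$, so they are not negatively proportional. Hence
\[
(\alpha,\beta)=|\alpha_\tsp||\beta_\tsp|+(\alpha_\asp,\beta_\asp)>0 .
\]
Then $|\alpha+\beta|^2>2\min(|\alpha|^2,|\beta|^2)$, which occurs only in type $G_2$. For $M=G_2/SO(4)$ we have $\tsp=0$, contrary to assumption. For the group $M=G_2$, the roots $\alpha,\beta$ belong to one simple ideal, and restriction to $\tsp$ is injective on the span of its roots. So $\beta=c\alpha$, and $\alpha+\beta$ is not a root.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell, H. Segur, The inverse scattering transform---Fourier analysis for nonlinear problems, Stud. Appl. Math. 53 (1974), 249--315.

\bibitem{AAA} A. Ahmed, S.C. Anco, E. Asadi, Unitarily-invariant integrable systems and geometric curve flows in $SU(n+1)/U(n)$ and $SO(2n)/U(n)$, arXiv:1408.5290.

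\bibitem{Anc2007} S.C. Anco, Hamiltonian curve flows in Lie groups $G\subset U(N)$ and vector NLS, mKdV, sine-Gordon soliton equations, arXiv:nlin/0610075.

\bibitem{Anc2008} S.C. Anco, Group-invariant soliton equations and bi-Hamiltonian geometric curve flows in Riemannian symmetric spaces, J. Geom. Phys. 58 (2008), 1--37.

\bibitem{AA} S.C. Anco, E. Asadi, Hasimoto variables, generalized vortex filament equations, Heisenberg models and Schr\"odinger maps arising from group-invariant NLS systems, arXiv:1901.01879.

\bibitem{Ara} S. Araki, On root systems and an infinitesimal classification of irreducible symmetric spaces, J. Math. Osaka City Univ. 13 (1962), 1--34.

\bibitem{Bis} R.L. Bishop, There is more than one way to frame a curve, Amer. Math. Monthly 82 (1975), 246--251.

\bibitem{GHM} M.F. de Groot, T.J. Hollowood, J.L. Miramontes, Generalized Drinfel'd--Sokolov hierarchies, Commun. Math. Phys. 145 (1992), 57--84.

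\bibitem{DS} V.G. Drinfeld, V.V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{FK} A.P. Fordy, P.P. Kulish, Nonlinear Schr\"odinger equations and simple Lie algebras, Commun. Math. Phys. 89 (1983), 427--443.

\bibitem{Has} H. Hasimoto, A soliton on a vortex filament, J. Fluid Mech. 51 (1972), 477--485.

\bibitem{Hel} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978, Chapter X.

\bibitem{New} A.C. Newell, Long waves--short waves; a solvable model, SIAM J. Appl. Math. 35 (1978), 650--664.

\bibitem{Ros} R.R. Rosales, Exact solutions of some nonlinear evolution equations, Stud. Appl. Math. 59 (1978), 117--151.

\bibitem{SW} J.A. Sanders, J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998), 410--434.

\bibitem{TT} C.-L. Terng, G. Thorbergsson, Completely integrable curve flows on adjoint orbits, arXiv:math/0108154.

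\bibitem{TU} C.-L. Terng, K. Uhlenbeck, B\"acklund transformations and loop group actions, Comm. Pure Appl. Math. 53 (2000), 1--75.

\bibitem{Tsu} T. Tsuchida, Systematic method of generating new integrable systems via inverse Miura maps, arXiv:1012.2458.

\bibitem{ZS} V.E. Zakharov, E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980), 192--202.

\end{thebibliography}
\end{document}
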